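\documentclass{amsproc}
\usepackage{amssymb}

\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ko}{\Bbbk}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\betar}{\tilde{\beta}}
\newcommand{\ts}{\bar{t}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Betti numbers of composed complexes]{Multigraded Betti numbers of
composed simplicial complexes from one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of A.~Ayzenberg states that the generating function of the
multigraded Betti numbers of a composed simplicial complex
$K(K_1,\ldots,K_m)$ is obtained from that of $K$ by a substitution of
variables. We deduce this theorem, for arbitrary complexes and over any
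field, from one short exact sequence and the K\"unneth formula. The proof
uses no topology and does not need the Hochster formula. It remains valid
when the Stanley--Reisner ideals of $K_1,\ldots,K_m$ are replaced by
arbitrary proper homogeneous ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{sectIntro}

The multigraded Betti numbers of a simplicial complex $K$ count the
syzygies of its Stanley--Reisner ring $\ko[K]$. In toric topology they
appear as the ranks of the graded pieces of the cohomology of a
moment-angle complex \cite{BP}. It is therefore useful to know how their
generating function, the beta-polynomial $\beta_K(s,t_1,\ldots,t_m)$,
changes under operations on $K$.

A.~Ayzenberg \cite{Ay} introduced one such operation, the composition
$K(K_1,\ldots,K_m)$. It includes both the join and the iterated simplicial
wedge. He proved \cite[Theorem 7.6]{Ay} that
\begin{equation}\label{eqIntro}
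\beta_{K(K_1,\ldots,K_m)}=
\beta_K\bigl(s,\,s^{-1}(\beta_{K_1}-1),\ldots,s^{-1}(\beta_{K_m}-1)\bigr).
\end{equation}
His proof is topological. The Hochster formula turns Betti numbers into
cohomology of full subcomplexes, and these subcomplexes are identified as
compositions. A comparison of homotopy colimits shows that a composition is
homotopy equivalent to a join. The cohomology of each join is then
expanded, and the resulting multiple sum is reindexed and factored.

Later work placed the formula in more general settings. E.~Vidaurre
\cite{Vid} extended it to other polyhedral products by means of the
spectral sequence of A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler
\cite{BBCG}. Q.~Zheng \cite{Zh} computed the homology of compositions
within his theory of polyhedral product objects. On the algebraic side,
J.~Herzog, R.~Moghimipor and S.~Yassemi \cite{HMY}, following S.~Bayati and
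J.~Herzog \cite{BH}, substituted monomial ideals into a monomial ideal.
When the substituted ideals have linear resolutions, they obtain a minimal
resolution of the result from a double complex.

In this work we prove \eqref{eqIntro} directly from the definition of Betti
numbers. Insert a complex $L$ at a single vertex of $K$. A short exact
sequence shows that the beta-polynomial of the result is $a+b(\beta_L-1)$,
where $a$ and $b$ do not depend on $L$. There is no need to compute $a$ and
$b$: inserting one ghost vertex gives $K$ back, and comparing the two
expressions yields the substitution rule. The plan is the following.

\begin{enumerate}
\item Section \ref{sectBeta} recalls beta-polynomials and contains the only
homological computation of the paper, Lemma \ref{lemmaTor}.

\item In Section \ref{sectComp} we describe the Stanley--Reisner ring of a
composition at one vertex.

\item Formula \eqref{eqIntro} is proved in Section \ref{sectBetti}.

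\item Section \ref{sectIdeals} is a complement. It extends the formula to
ideals that need not be monomial, for which the Hochster formula is not
available.
\end{enumerate}

No result of \cite{Ay} is assumed. The theorems of that work on spheres and
nerve-complexes are separate statements and are not treated here.

The ingredients of the argument have earlier sources. Building a
composition one vertex at a time is suggested in
\cite[Corollary 4.14]{Ay}. M.~Vall\'ee \cite{Val} studies the one-vertex
operation through links and deletions, and also at the level of face rings;
Lemma \ref{lemmaRing} is a form of that description. Computing Betti
numbers from an inclusion that induces zero on $\Tor$ is the idea behind
the splittings of S.~Eliahou and M.~Kervaire \cite{EK} and of C.~Francisco,
H.~T.~H\`a and A.~Van Tuyl \cite{FHV}. H.~D.~Nguyen and T.~Vu \cite{NV} use
such inclusions for ideals in disjoint sets of variables. Our contribution
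is the deduction of \eqref{eqIntro} from one inclusion of this kind.

We use the following conventions. A simplicial complex on a finite set $V$
is a family of subsets of $V$ that contains $\varnothing$ and is closed
under taking subsets. Ghost vertices, that is, elements $v\in V$ for which
$\{v\}$ is not a simplex, are allowed everywhere. For $U\subseteq V$ the
complex $K_U$ on $U$ consists of the simplices of $K$ contained in $U$. We
write $[m]=\{1,\ldots,m\}$. The field $\ko$ is arbitrary, tensor products
are taken over $\ko$, and all modules are graded and finitely generated.

\section{Beta-polynomials of modules and complexes}\label{sectBeta}

Let $S_V=\ko[x_v\mid v\in V]$, graded by $\Zo^V$ so that $\deg x_v$ is the
basis vector corresponding to $v$. For an $S_V$-module $M$ put
$T_i(M)=\Tor_i^{S_V}(M,\ko)$, $T(M)=\bigoplus_iT_i(M)$ and
$$
\beta(M)=\sum_{i\geqslant0,\ \bar{a}\in\Zo^V}
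\dim_\ko T_i(M)_{\bar{a}}\;s^i\prod_{v\in V}t_v^{a_v}.
$$

The support of a monomial is the set of $v$ for which $x_v$ divides it. If
$K$ is a complex on $V$, the monomials whose supports are not in $K$ span
the Stanley--Reisner ideal $I_K\subsetneq S_V$. The other monomials form a
basis of $\ko[K]=S_V/I_K$. The \textbf{beta-polynomial} of $K$ and its
reduced version are
$$
\beta_K(s,\ts)=\beta(\ko[K]),\qquad \betar_K=\beta_K-1.
$$
These are the polynomials of \cite{Ay}, where
$\dim T_i(\ko[K])_{\bar{a}}$ is denoted by $\beta^{-i,2\bar{a}}(K)$.

Besides the long exact sequence of $\Tor$ we need one standard fact. If $M$
is an $S_U$-module, $M'$ is an $S_W$-module and $U\cap W=\varnothing$, then
for the $S_{U\sqcup W}$-module $M\otimes M'$ there is an isomorphism
\begin{equation}\label{eqKunneth}
T(M\otimes M')\cong T(M)\otimes T(M'),
\end{equation}
natural in $M$ and $M'$ and compatible with all gradings. Indeed, $T$ is
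the homology of the Koszul complex on the variables, and the Koszul complex
of $M\otimes M'$ is the tensor product of those of $M$ and $M'$. So
\eqref{eqKunneth} is the K\"unneth formula for complexes of vector spaces
(see \cite[Sections 3.6 and 4.5]{Wei}). In particular,
$\beta(M\otimes M')=\beta(M)\beta(M')$.

\begin{lemma}\label{lemmaTor}
Let $M\subseteq N$ be $S_U$-modules and let $I\subsetneq S_W$ be a
homogeneous ideal, where $U\cap W=\varnothing$. Then the module
$Q=(N\otimes S_W)/(M\otimes I)$ satisfies
$$
\beta(Q)=\beta(N)+\beta(M)\bigl(\beta(S_W/I)-1\bigr).
$$
\end{lemma}

\begin{proof}
Let $\mm\subset S_W$ be the ideal generated by the variables. The map
$T_i(I)\to T_i(S_W)$ is zero for every $i$. For $i>0$ its target vanishes,
and for $i=0$ it is the map $I/\mm I\to S_W/\mm$, where $I\subseteq\mm$. By
naturality of \eqref{eqKunneth}, the inclusion in the exact sequence
$$
0\to M\otimes I\to N\otimes S_W\to Q\to 0
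$$
also induces zero on $T$. Hence the long exact sequence breaks into pieces
$$
0\to T_i(N\otimes S_W)\to T_i(Q)\to T_{i-1}(M\otimes I)\to 0.
$$
Since $\beta(S_W)=1$, we get $\beta(Q)=\beta(N)+s\,\beta(M)\beta(I)$. The
case $U=\varnothing$, $M=N=\ko$ of this equality reads
$s\,\beta(I)=\beta(S_W/I)-1$, and the lemma follows.
\end{proof}

\section{Composition at one vertex}\label{sectComp}

\begin{defin}[{\cite[Section 4]{Ay}}]\label{definComp}
Let $K$ be a complex on $[m]$ and let $K_1,\ldots,K_m$ be complexes on
disjoint sets $V_1,\ldots,V_m$. The \textbf{composition}
$K(K_1,\ldots,K_m)$ is the complex on $V_1\sqcup\ldots\sqcup V_m$ whose
simplices are the sets $A_1\sqcup\ldots\sqcup A_m$, $A_i\subseteq V_i$,
such that $\{i\mid A_i\notin K_i\}\in K$.
\end{defin}

The same rule can be applied at a single vertex. Let $K$ be a complex on
$U\sqcup\{v\}$ and $L$ a complex on a set $W$ disjoint from $U$. Define the
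complex $K\circ_vL$ on $U\sqcup W$ as follows: for $A\subseteq U$ and
$B\subseteq W$,
\begin{equation}\label{eqOneVertex}
A\sqcup B\in K\circ_vL\quad\Longleftrightarrow\quad
\begin{cases}
A\in K&\text{if }B\in L,\\
A\cup\{v\}\in K&\text{if }B\notin L.
\end{cases}
\end{equation}

\begin{ex}\label{exGhost}
Let $o=\{\varnothing\}$ be the complex on $W=\{v\}$ whose only vertex is a
ghost. Then $K\circ_vo=K$. The ring $\ko[o]=\ko[x_v]/(x_v)$ has the minimal
resolution $\ko[x_v]\xrightarrow{\,x_v\,}\ko[x_v]$, so $\betar_o=st_v$.
\end{ex}

\begin{lemma}\label{lemmaRing}
There are $S_U$-modules $M\subseteq N$, depending only on $K$ and $v$, such
that for every $L$
$$
\ko[K\circ_vL]\cong(N\otimes S_W)/(M\otimes I_L)
$$
as graded $S_{U\sqcup W}$-modules.
\end{lemma}

\begin{proof}
Let $N=\ko[K_U]$. Let $M\subseteq N$ be spanned by the monomials whose
support $A$ satisfies $A\cup\{v\}\notin K$. This condition persists when
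$A$ grows, so $M$ is an ideal of $N$, possibly equal to $N$.

Both sides of the required isomorphism are quotients of $S_{U\sqcup W}$ by
monomial ideals. A monomial with support $A\sqcup B$ survives on the right
exactly when $A\in K$ and at least one of the conditions $A\cup\{v\}\in K$,
$B\in L$ holds. This is condition \eqref{eqOneVertex}, because
$A\cup\{v\}\in K$ implies $A\in K$.
\end{proof}

\section{Betti numbers of a composed complex}\label{sectBetti}

\begin{thm}[Ayzenberg]\label{thmMain}
Let $K$ be any complex on $[m]$, let $K_1,\ldots,K_m$ be any complexes on
disjoint sets $V_1,\ldots,V_m$, and put $\ts_j=(t_w)_{w\in V_j}$. Then,
over any field,
$$
\beta_{K(K_1,\ldots,K_m)}(s,\ts_1,\ldots,\ts_m)=
\beta_K\bigl(s,\,s^{-1}\betar_{K_1}(s,\ts_1),\ldots,
s^{-1}\betar_{K_m}(s,\ts_m)\bigr).
$$
\end{thm}

\begin{proof}
First consider an arbitrary one-vertex composition $K\circ_vL$. Lemmas
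\ref{lemmaRing} and \ref{lemmaTor} give
$$
\beta_{K\circ_vL}=\beta(N)+\beta(M)\,\betar_L.
$$
Here $\beta(N)$ and $\beta(M)$ do not depend on $L$ and do not contain
$t_v$. For $L=o$, by Example \ref{exGhost}, this equality becomes
$$
\beta_K=\beta(N)+\beta(M)\,st_v.
$$
Comparing the two lines, we obtain
\begin{equation}\label{eqStep}
\beta_{K\circ_vL}=\beta_K\big|_{\,t_v=s^{-1}\betar_L}.
\end{equation}

Now insert $K_1,\ldots,K_m$ in turn, taking the sets $V_j$ disjoint from
$[m]$. Put $K^0=K$ and $K^j=K^{j-1}\circ_jK_j$. By \eqref{eqOneVertex} and
induction on $j$, a set $A_1\sqcup\ldots\sqcup A_j\sqcup C$ with
$A_i\subseteq V_i$ and $C\subseteq\{j+1,\ldots,m\}$ lies in $K^j$ if and
only if $\{i\leqslant j\mid A_i\notin K_i\}\cup C\in K$. Thus
$K^m=K(K_1,\ldots,K_m)$. By \eqref{eqStep}, the $j$-th step replaces $t_j$
by $s^{-1}\betar_{K_j}(s,\ts_j)$ and leaves all other variables unchanged.
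This proves the theorem.
\end{proof}

\begin{ex}
Let $K$ consist of three isolated points and let $v=3$. Then
$N=\ko[x_1,x_2]/(x_1x_2)$ and $M=x_1\ko[x_1]\oplus x_2\ko[x_2]$, so
$$
\beta_{K\circ_3L}=1+st_1t_2+(t_1+t_2+2st_1t_2)\,\betar_L.
$$
For $L=o$ we recover the total Betti numbers $1,3,2$ of $K$. If $L$
consists of two ghost vertices $p,q$, then $\beta_L=(1+st_p)(1+st_q)$. In
this case $K\circ_3L$ is an edge together with two isolated points, and its
total Betti numbers are $1,5,6,2$.
\end{ex}

\section{Composition of ideals}\label{sectIdeals}

In this section we use a coarser grading, by $\Zo^m$: the variable $x_j$
and all the variables indexed by $V_j$ have the $j$-th basis vector as
their degree. Lemma \ref{lemmaTor} and its proof hold unchanged for this
grading, since a proper homogeneous ideal is still contained in $\mm$.

\begin{prop}
Let $K$ be a complex on $[m]$ and let $I_j\subsetneq S_{V_j}$, $j\in[m]$,
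be ideals generated by homogeneous polynomials. In
$S=S_{V_1\sqcup\ldots\sqcup V_m}$ consider the ideal
$J=\sum_{A\notin K}\prod_{j\in A}I_jS$. Then
$$
\beta(S/J)=\beta_K\bigl(s,\beta(I_1),\ldots,\beta(I_m)\bigr).
$$
\end{prop}

\begin{proof}
Start with $I_K=\sum_{A\notin K}\prod_{j\in A}(x_j)$ and replace the pair
$(\ko[x_j],(x_j))$ by $(S_{V_j},I_j)$ for $j=1,\ldots,m$ in turn. At the
$j$-th step let $R$ be the polynomial ring in the variables not affected by
this step. Put $J_i=I_iR$ for $i<j$ and $J_i=x_iR$ for $i>j$. With $A$
ranging over subsets of $[m]\setminus\{j\}$, define ideals
$P\subseteq P'$ of $R$ by
$$
P=\sum_{A\notin K}\ \prod_{i\in A}J_i,\qquad
P'=\sum_{A\cup\{j\}\notin K}\ \prod_{i\in A}J_i,
$$
where the empty product is $R$. Before and after the step our ideal equals
$P\otimes S_W+P'\otimes I$, where $(S_W,I)$ is the old or the new pair,
respectively. The quotient by it is $(N\otimes S_W)/(M\otimes I)$ with
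$N=R/P$ and $M=P'/P$. By the proof of Lemma \ref{lemmaTor}, the step
changes the beta-polynomial of the quotient from $\beta(N)+s\beta(M)t_j$ to
$\beta(N)+s\beta(M)\beta(I_j)$. Since $\beta(N)$ and $\beta(M)$ do not
contain $t_j$, this is the substitution of $\beta(I_j)$ for $t_j$. The
polynomial $\beta(I_j)$ involves only $s$ and $t_j$, so later steps do not
affect it.
\end{proof}

\end{document}
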